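\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A cutoff criterion for riffle shuffles with arbitrary cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider riffle shuffles in which the number of packs and their sizes follow an arbitrary law, which may depend on the size of the deck. We give a necessary and sufficient condition for a total variation cutoff with diverging critical time, locate the cutoff and bound its window. For random cuts with a limit law we show that, outside one critical case, the cutoff has a normal shape.
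\end{abstract}

\maketitle

\section{Introduction}

This article deals with riffle shuffles for which nothing is assumed about the way the deck is cut. Let $a=(a_1,\dots,a_r)$ be a composition of $n$, that is, a list of non-negative integers with sum $n$. An $a$-shuffle divides a deck of $n$ cards into consecutive packs of sizes $a_1,\dots,a_r$ and merges them, all interleavings being equally likely. If $\mu$ is a probability measure on compositions of $n$, a $\mu$-shuffle draws $a$ from $\mu$ and performs an $a$-shuffle. We write $Q_\mu^k$ for the law of an ordered deck after $k$ independent $\mu$-shuffles, and $U_n$ for the uniform law.

Two packs of binomial$(n,\frac12)$ size give the Gilbert--Shannon--Reeds shuffle. It mixes after $\frac32\log_2n$ steps by the work of Aldous \cite{A} and of Bayer and Diaconis \cite{BD}. Chen and Saloff-Coste made the number of packs random.

\begin{theorem}[Chen and Saloff-Coste \cite{CS}]\label{T:CS}
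Let $X$ be a positive integer valued random variable with $0<E\log X<\infty$. Cut the deck into $X$ packs whose sizes are multinomial with equal probabilities. The resulting shuffles have a total variation cutoff at time $3\log n/(2E\log X)$.
\end{theorem}

They also give sufficient conditions for a cutoff when the law of $X$ depends on $n$, and they find the window under a Lindeberg condition. Their proofs rest on the exact formula of \cite{BD}, which is not available for other cuts.

Unequal packs were considered by Diaconis, Fill and Pitman \cite{DFP}. For multinomial cuts with fixed unequal probabilities, Lalley \cite{L} obtained lower bounds and conjectured the mixing time, and Sellke \cite{S} proved the conjecture. The most general result we know of is due to Sellke, Shi and Wang \cite{SSW}. They prove a cutoff when the number of packs is bounded and the pack proportions have a limit law not concentrated on the trivial cuts. Both \cite{S} and \cite{SSW} determine the mixing time up to $o(\log n)$.

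Our aim is to decide exactly which riffle shuffles have a cutoff. The answer depends only on the largest pack.

\begin{theorem}\label{T:intro}
For each $n$, let $\mu_n$ be any law on compositions of $n$ that does not always leave the deck in one pack. Let $H_n=\log(n/\max_ia_i)$, where $a$ has law $\mu_n$. The $\mu_n$-shuffles have a total variation cutoff with critical time tending to infinity if and only if
\begin{equation}\label{crit}
\lim_{n\to\infty}\frac{E(H_n^2)}{E(H_n)\log n}=0 .
\end{equation}
\end{theorem}

For instance, every family of riffle shuffles with $n^{o(1)}$ packs has a cutoff. In the model of Theorem \ref{T:CS} with no moment assumption, there is a cutoff if and only if $x\mapsto E\min\{\log X,x\}$ is slowly varying.

The results of Section \ref{S:results} are more precise. Under (\ref{crit}), the critical time is given by the formula of \cite{L,S,SSW}, evaluated at $\mu_n$, and we bound the window in full generality. For the shuffles of \cite{S}, and for exact bisections, the error $o(\log n)$ becomes $O(\log\log n)$. For random cuts, such as a uniformly distributed cut, we obtain a window of order $\sqrt{\log n}$ and a normal shape.

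We end this introduction with a word on the proofs. Several ideas come from earlier work. The lower bound counts ascents in Lalley's ``cold spots'' \cite{L,S}, with a union bound over tests as in \cite{SSW}. The upper bound follows Sellke \cite{S} in reducing the problem to an exponential moment of the overlap of two independent random sets (see also \cite{MP}), and in bounding this moment through conditional first moments. The new ingredients are a grouping of the shuffles into blocks, an exploration of the deck under which the unexplored part consists of independent urn samples, and a thinning step which makes a crude first moment bound sufficient. No result of \cite{S,SSW} is needed.

\section{Cutoffs and their windows}

Given a sequence $(\mu_n)$, set
\[
d_n(k)=\|Q_{\mu_n}^k-U_n\|_{\TV}=\max_A\{Q_{\mu_n}^k(A)-U_n(A)\}.
\]
This is non-increasing in $k$ and does not depend on the initial order of the deck. We use the terminology of \cite{AD,CS}.

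\begin{definition}
The family has a cutoff with critical time $t_n>0$ if, for each $\epsilon\in(0,1)$, we have $d_n(k_n)\to0$ whenever $k_n>(1+\epsilon)t_n$ and $d_n(k_n)\to1$ whenever $k_n<(1-\epsilon)t_n$.
\end{definition}

\begin{definition}
The family has a $(t_n,b_n)$ cutoff if $b_n=o(t_n)$ and
\[
\lim_{\gamma\to\infty}\limsup_{n\to\infty}d_n(\lceil t_n+\gamma b_n\rceil)=0,\qquad
\lim_{\gamma\to\infty}\liminf_{n\to\infty}d_n(\lfloor t_n-\gamma b_n\rfloor)=1 .
\]
\end{definition}

In continuous time the same definitions are used without rounding.

\section{Cutoffs for general riffle shuffles}\label{S:results}

For a composition $a$ of $n$ and $p\ge2$, set
\[
H(a)=-\log\max_i\frac{a_i}n,\qquad \psi(a,p)=-\log\sum_i\Big(\frac{a_i}n\Big)^p .
\]
Then
\begin{equation}\label{compare}
0\le H(a)\le\log n,\qquad (p-1)H(a)\le\psi(a,p)\le pH(a).
\end{equation}
Let $A_n$ have law $\mu_n$, and put $H_n=H(A_n)$, $h_n=EH_n$ and $\psi_n(p)=E\psi(A_n,p)$. We always assume $h_n>0$. The function $\psi_n$ is continuous and strictly increasing. For a probability vector $x$ we have $\sum x_i^4\le(\sum x_i^2)^2\le\sum x_i^3$, so there is a unique $\theta_n\in[3,4]$ with
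\[
\psi_n(\theta_n)=2\psi_n(2).
\]
Finally, let $\sigma_n^2=\Var H_n+\Var\psi(A_n,2)+\Var\psi(A_n,\theta_n)$ and
\[
t_n=\max\Big\{\frac1{h_n},\frac{3+\theta_n}{4\psi_n(2)}\Big\}\log n,\qquad
b_n=1+\frac1{h_n}\Bigg(\log\log n+\sigma_n\sqrt{\frac{\log n}{h_n}}\Bigg).
\]
By (\ref{compare}), $\log n\le h_nt_n\le\frac74\log n$ and $\sigma_n^2\le21E(H_n^2)$. The following statement contains Theorem \ref{T:intro}.

\begin{theorem}\label{T:main}
If {\em(\ref{crit})} holds, then $t_n\to\infty$ and the $\mu_n$-shuffles have a $(t_n,b_n)$ cutoff. If {\em(\ref{crit})} fails, they have no cutoff with critical time tending to infinity.
\end{theorem}

\begin{example}
Suppose there are at most $r_n$ packs. Then $H_n\le\log r_n$, so (\ref{crit}) holds as soon as $r_n=n^{o(1)}$. The proportions need not converge, and they may approach those of a trivial cut. In the latter case \cite{SSW} shows only that the mixing time is much larger than $\log n$. For the cut $(1,n-1)$ we recover the time $n\log n$ of the top to random shuffle \cite{AD,DFP}.
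\end{example}

\begin{example}
For a non-random cut, (\ref{crit}) says that the largest pack has $n^{1-o(1)}$ cards, and $\sigma_n=0$. Thus exact bisections mix at time $\frac32\log_2n+O(\log\log n)$. For multinomial cuts with a fixed probability vector, $\sigma_n=O(n^{-1/2})$ and $t_n=\overline C\log n+o(1)$, where $\overline C$ is the constant of \cite{S}. The mixing time is therefore $\overline C\log n+O(\log\log n)$.
\end{example}

\begin{example}\label{E:loglog}
The term $\log\log n$ cannot be removed from Theorem \ref{T:main}. Take $a=(1,\dots,1,n-2r,1,\dots,1)$, with $r=\lceil n/4\rceil$ single cards on each side. Then $\sigma_n=0$ and $t_n=\log_2n+o(1)$. We show in Section \ref{S:last} that $d_n(k)\to0$ already for $k=\lceil\log_2n-\frac12\log_2\log n\rceil$.
\end{example}

The next theorem shows that the term involving $\sigma_n$ is also needed, and gives the shape of the cutoff. Assume that
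\begin{equation}\label{conv}
\parbox{0.85\textwidth}{$(H_n^2)$ is uniformly integrable, and the decreasing rearrangement of $A_n/n$ converges in law, coordinatewise, to a random sequence $y=(y_1,y_2,\dots)$ with $P(y_1<1)>0$.}
\end{equation}
Set $H(y)=-\log y_1$ and $\psi(y,p)=-\log\sum y_i^p$. Let $h$ and $\psi(p)$ be their expectations, define $\theta$ by $\psi(\theta)=2\psi(2)$, and put
\[
T_1=\frac1h,\qquad T_2=\frac{3+\theta}{4\psi(2)},\qquad \lambda=\frac1{2\psi'(\theta)} .
\]
Note that $\psi'(\theta)\ge h$, so $\lambda\le T_1/2$. Set
\[
\varsigma^2=\begin{cases}
h^{-3}\Var H(y)&\text{if }T_1>T_2,\\[4pt]
\dfrac{\lambda\Var\psi(y,\theta)+4(T_2-\lambda)\Var\psi(y,2)}{4\psi(2)^2}&\text{if }T_1<T_2 .
\end{cases}
\]

\begin{theorem}\label{T:profile}
Assume {\em(\ref{conv})}, $T_1\ne T_2$ and $\varsigma>0$. Then, for every real $\gamma$,
\[
\lim_{n\to\infty}d_n\big(\lfloor t_n+\gamma\sqrt{\log n}\rfloor\big)=\frac1{\sqrt{2\pi}}\int_{\gamma/\varsigma}^\infty e^{-u^2/2}\,du .
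\]
\end{theorem}

\begin{example}
Cut the deck in two at a uniformly chosen place. Then $h=1-\log2$ and $\psi(2)=2-\pi/2$, so $T_2\ge3/(4-\pi)>T_1$ and Theorem \ref{T:profile} applies. The cutoff itself was proved in \cite{SSW}. Francis and Nestoridi \cite{FN} found a normal shape for this shuffle in separation distance, at a later time.

In the model of Theorem \ref{T:CS} with $0<\Var(\log X)<\infty$, Theorem \ref{T:profile} applies with $\theta=3$ and $\varsigma^2=\frac32\Var(\log X)/(E\log X)^3$.
\end{example}

For the shuffles of \cite{CS}, the criterion can be read off from the number of packs.

\begin{theorem}\label{T:multi}
Cut the deck into $X_n$ packs whose sizes are multinomial with equal probabilities, where $P(X_n>1)>0$. Let $Y_n=\min\{\log X_n,\log n\}$.
\begin{itemize}
\item[(1)] There is a cutoff with critical time tending to infinity if and only if $E(Y_n^2)=o(E(Y_n)\log n)$. The critical time is then $3\log n/(2EY_n)$.
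\item[(2)] If $X_n=X$ does not depend on $n$, there is a cutoff if and only if $\ell(x)=E\min\{\log X,x\}$ is slowly varying at infinity.
\end{itemize}
\end{theorem}

The sufficiency in Theorem \ref{T:multi} also follows from \cite[Theorem 3.4]{CS}; the converse shows that their condition is sharp. For example, if $P(\log X>x)\sim x^{-\beta}$, there is a cutoff exactly when $\beta\ge1$.

\begin{remark}
We do not treat cutoffs with bounded critical time, for which see \cite[Theorem 3.2]{CS}, or the shape of the cutoff when $T_1=T_2$. For a non-random cut we do not claim that $b_n$ is the smallest window for the best possible centering. For a fixed number of equal multinomial packs, the window is known to be of order $1$ \cite{BD}.
\end{remark}

\section{An application: shuffling in continuous time}

Suppose that $\mu_n$-shuffles are performed at the jump times of a Poisson process of rate one. The deck then has law $e^{-t}\sum_k\frac{t^k}{k!}Q_{\mu_n}^k$ at time $t$. Here the criterion needs no proviso on the critical time. It extends the criterion of \cite[Theorem 4.1]{CS}, which concerns a non-random number of equal multinomial packs.

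\begin{theorem}\label{T:cts}
The continuous time family has a cutoff if and only if {\em(\ref{crit})} holds. In that case it has a $(t_n,b_n^*)$ cutoff, where
\[
b_n^*=\frac1{h_n}\Bigg(\log\log n+\sqrt{\frac{E(H_n^2)\log n}{h_n}}\Bigg).
\]
\end{theorem}

\section{Technical tools}

We record a deck by the permutation $\pi$ for which $\pi(i)$ is the position of card $i$. A set $G\subset\{1,\dots,n-1\}$ splits $\{1,\dots,n\}$ into intervals, called \emph{cells}, by joining $j$ to $j+1$ for each $j\in G$. Let $Q_G$ be the uniform measure on the permutations that increase on every cell.

Fix compositions $a^1,\dots,a^k$ of $n$, and let $Q$ be the law of the deck after these $k$ shuffles. Form an $n\times k$ array with independent columns, the $r$-th being a uniform arrangement of $a^r_1$ letters $1$, $a^r_2$ letters $2$, and so on. Sort the rows lexicographically, and let $G$ be the set of $j$ such that the $j$-th and $(j+1)$-th sorted rows agree. The following representation is standard; see \cite{BD,L,SSW}.

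\begin{lemma}\label{L:array}
We have $Q=E(Q_G)$.
\end{lemma}

\begin{proof}
Write in row $i$ the list of packs visited by the card that ends in position $i$. This produces the array above. Sorting the rows, with equal rows kept in order, restores the initial deck. Given the sorted array, all distinct orderings of its rows are equally likely.
\end{proof}

For a word $u=(u_1,\dots,u_l)$, let $u^-$ be $u$ without its last letter. The \emph{weight} $x_u=\prod_{r\le l}a^r_{u_r}/n$ is the probability that a given row begins with $u$. Let $t_u$ be the probability that the first $l$ letters of a given row form a word smaller than $u$, and set $J_u=[t_u,t_u+x_u)$. Extensions of $u$ give subintervals of $J_u$, and words neither of which extends the other give disjoint intervals.

The probability that $m$ given rows all begin with $u$ is at most $x_u^m$. Hence the number $N_u$ of rows beginning with $u$ satisfies
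\begin{equation}\label{count}
EN_u=nx_u,\qquad \Var N_u\le nx_u,\qquad P(N_u\ge m)\le(nx_u)^m/m! .
\end{equation}
Put
\[
S(i)=\sum_{r\le i}H(a^r),\qquad S_p(i,j)=\sum_{i<r\le j}\psi(a^r,p).
\]
Let $\mathcal R_n$ be the set of permutations that increase on some $\lceil\log^2n\rceil$ consecutive integers. A union bound gives $U_n(\mathcal R_n)\to0$.

\begin{lemma}\label{L:crude}
We have $\|Q-U_n\|_{\TV}\le n^2e^{-S(k)}$. If $S(k)\le\log n-3\log\log n$, then $Q(\mathcal R_n)\ge1-o(1)$, uniformly in the compositions.
\end{lemma}

\begin{proof}
Two given rows agree with probability at most $e^{-S(k)}$, and $Q_\emptyset=U_n$. For the second claim, apply (\ref{count}) and Chebyshev's inequality to a word of length $k$ and largest weight. Its expected count is at least $\log^3n$.
\end{proof}

The next lemma is a variant of the truncated second moment bound of \cite[Section 3]{S}.

\begin{lemma}\label{L:second}
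Let $G$ be a random subset of $\{1,\dots,n-1\}$, and let $\Omega$ be an event on which all its cells have at most $M$ elements. If $(G',\Omega')$ is an independent copy of $(G,\Omega)$, then
\[
\|E(Q_G)-U_n\|_{\TV}\le P(\Omega^c)+\Big(E\big[\mathbf 1_{\Omega\cap\Omega'}M^{|G\cap G'|}\big]-P(\Omega)^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma_G$ be the group of permutations preserving each cell of $G$. The density $f_G$ of $Q_G$ with respect to $U_n$ equals $|\Gamma_G|$ on the permutations that increase on the cells, and $0$ elsewhere. The product set $\Gamma_G\Gamma_{G'}$ lies in $\Gamma_{G\cup G'}$ and has $|\Gamma_G||\Gamma_{G'}|/|\Gamma_{G\cap G'}|$ elements. So, on $\Omega\cap\Omega'$,
\[
U_n(f_Gf_{G'})=\frac{|\Gamma_G||\Gamma_{G'}|}{|\Gamma_{G\cup G'}|}\le|\Gamma_{G\cap G'}|\le M^{|G\cap G'|}.
\]
Now apply the Cauchy--Schwarz inequality to $E[\mathbf 1_\Omega f_G]-P(\Omega)$.
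\end{proof}

\begin{lemma}\label{L:rank}
Fill $s$ rows by drawing each column without replacement from its own urn, independently. Let $R$ be the number of rows in a given initial segment of the lexicographic order. Write $ER=st$ and $\tau=\min\{t,1-t\}$. Then, for $z>0$,
\[
P(|R-st|\ge z)\le2\exp\Big(-\frac{z^2}{2s\tau+z}\Big).
\]
If every urn has at least $2s$ balls, then also $\max_iP(R=i)\le4/\sqrt{s\tau}$.
\end{lemma}

\begin{proof}
Samples without replacement are negatively associated. This property passes to unions of independent families, and to decreasing functions of disjoint subfamilies \cite{JP}. Thus $R$ is a sum of negatively associated indicators. Its variance and Laplace transform are therefore at most those of a binomial variable, and the first claim is Bernstein's inequality.

For the second we may assume $s\tau\ge1$. Draw $2s$ rows, and let $T$ of them lie in the segment. By Chebyshev's inequality, $\min\{T,2s-T\}\ge s\tau$ except with probability $2/(s\tau)$. On this event, using $\binom mi\le2^m/\sqrt m$ and $\binom{2s}s\ge4^s/(2\sqrt s)$,
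\[
P(R=i\mid T)=\binom Ti\binom{2s-T}{s-i}\Big/\binom{2s}s\le\frac{2\sqrt s}{\sqrt{T(2s-T)}}\le\frac2{\sqrt{s\tau}}.\qedhere
\]
\end{proof}

Our theorems follow from a result on non-random sequences of cuts. For $0\le i\le j\le k$, set
\[
F(i,j,p)=\frac{3+p}2\big(\log n-S(i)\big)-S_p(i,j)-2S_2(j,k),\qquad
F_*(i,j)=\min_{2\le p\le5}F(i,j,p).
\]

\begin{proposition}\label{P:key}
There is an absolute constant $C_0$ with the following property. Let $\Delta=\Delta_n$ satisfy $\log\log n\le\Delta=o(\log n)$. There are numbers $\epsilon_n\to0$ and sets $\mathcal E_n$ with $U_n(\mathcal E_n)\le\epsilon_n$, depending only on $(\Delta_n)$, such that the following holds whenever
\begin{equation}\label{standing}
\max_{r\le k}H(a^r)\le\Delta,\qquad S(k)\le2\log n .
\end{equation}
\begin{itemize}
\item[(1)] If $F_*(i,j)\le-C_0\Delta$ for all $0\le i\le j\le k$, then $\|Q-U_n\|_{\TV}\le\epsilon_n$.
\item[(2)] We have $Q(\mathcal E_n)\ge1-\epsilon_n$ if $S(k)\le\log n-3\Delta$, or if there is $\theta\in[3,4]$ such that
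\begin{equation}\label{lowhyp}
F(0,j,\theta)\ge C_0\Delta+\min\{0,F_*(0,j)\}\quad\text{for all }0\le j\le k .
\end{equation}
\end{itemize}
\end{proposition}

Since $\mathcal E_n$ does not depend on the cuts, both parts may be averaged over a random sequence of cuts, independent or not.

The rest of this section prepares the proof. We write $X\lesssim Y$ if $X\le e^{C\Delta}Y$ for large $n$, where $C$ is an absolute constant independent of $C_0$. This notation absorbs powers of $\log n$. All estimates are uniform in the compositions.

If $S(k)\ge\Delta$, we can split the shuffles into $B\le\log n$ consecutive \emph{blocks}, in each of which the sum of the $H(a^r)$ lies in $[\Delta,3\Delta]$. Let $z^b$ be the vector of weights of the words formed by the columns of block $b$. Then $e^{-3\Delta}\le\|z^b\|_\infty\le e^{-\Delta}$. Define
\begin{gather*}
m_b=n\prod_{c\le b}\|z^c\|_\infty,\qquad \Pi_p(b,c)=\prod_{b<l\le c}\|z^l\|_p^p,\\
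V(b,c,p)=m_b^{(3+p)/2}\,\Pi_p(b,c)\,\Pi_2(c,B)^2 .
\end{gather*}
Thus $\log V(b,c,p)=F(i,j,p)$ when $i$ and $j$ are the last steps of blocks $b$ and $c$. Note that $m_{b-1}\lesssim m_b$, and that $\Pi_p(b-1,b)\gtrsim1$ for $2\le p\le5$.

Call a probability vector $y$ \emph{close} to $z^b$ if $\|y-z^b\|_2\le2n^{-1/3}$. Then $\|y\|_p/\|z^b\|_p=1+O(n^{-1/4})$ for all $p\in[2,\infty]$. Consequently, replacing the $z^b$ by close vectors changes $m_b$ and $\Pi_p$, for $2\le p\le5$, only by factors $1+o(1)$.

By Lemma \ref{L:array}, block $b$ acts as a single shuffle with random composition $nx^b$, which lists the multiplicities of the rows in its own array. By (\ref{count}), $E\|x^b-z^b\|_2^2\le1/n$. So, outside an event of probability $o(1)$, we have $\|x^b-z^b\|_2\le n^{-1/3}$ for all $b$. \emph{We condition on such vectors $x^b$.} From now on the array has one column for each block, and weights are computed from the $x^b$.

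The cells defined by the first $b$ columns are the \emph{cells of level} $b$. Put $M_b=\lceil9m_b+3\log n\rceil$. By (\ref{count}), some cell of level $b$ has more than $M_b$ elements with probability at most $n(M_b/8)^{M_b-1}/M_b!=O(n^{-2})$. Hence, with probability $1-o(1)$,
\begin{equation}\label{sizes}
\text{for all $b\le B$, every cell of level $b$ has at most $M_b$ elements.}
\end{equation}
We write $M=M_B$.

\section{Proof of Proposition \ref{P:key}(1)}

The hypothesis with $i=j=k$ gives $S(k)\ge\log n$. Set aside a final group of shuffles in which the sum of the $H(a^r)$ lies in $[C_1\Delta,(C_1+1)\Delta]$. The absolute constant $C_1$ is chosen at the end of this section, and the constants in $\lesssim$ do not depend on it. Removing this group increases $F$ by at most $4(C_1+1)\Delta$, and we take $C_0\ge4(C_1+1)$.

Split the remaining shuffles into blocks $1,\dots,B$, and define $V$ from these blocks. Then
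\begin{equation}\label{Vsmall}
\text{for all $b\le c\le B$ there is $p\in[2,5]$ with $V(b,c,p)\le1$.}
\end{equation}
In particular $m_B\le1$ and $M\lesssim1$. The final group is conditioned in the same way as the blocks. It gives a column $B+1$ with $q=\|x^{B+1}\|_\infty\le2e^{-C_1\Delta}$.

We start with the main estimate, which describes how one cell of level $b$ is subdivided.

\begin{lemma}\label{L:cell}
Let $1\le b<B$, $m=m_b>1$ and $s\le\min\{n/6,M_{b-1}\}$. For $b<c\le B$, let urn $c$ contain at least $n/3$ balls, in proportions close to $z^c$. Fill $s$ rows from these urns as in Lemma {\em\ref{L:rank}}, and sort them. Let $\eta_j$ be the probability that the $j$-th and $(j+1)$-th sorted rows are equal to a word that occurs at most $M$ times. Then $\sum_j\eta_j^2\lesssim s/m$.
\end{lemma}

\begin{proof}
Write $y_u$ for the weight of a word $u$ with respect to these urns, and define $t_u$ and $J_u$ accordingly. A word with letters in columns $b+1,\dots,l$ has \emph{level} $l=l(u)$. The letter $w$ denotes words of level $B$. We have $s\lesssim m$ and $y_w\le2m_B/m\le2/m$. So we can fix $K\lesssim1$ with
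\[
K\ge\max\{M,\ \log^2n,\ s\max_wy_w\}.
\]
If $s\le2K$, then $\sum_j\eta_j\le s^2\sum_wy_w^2\lesssim\Pi_2(b,B)$. By (\ref{Vsmall}) with $c=b$, we have $\Pi_2(b,B)^2\le1/m$, and the lemma follows. Assume from now on that $s>2K$.

\smallskip
\emph{Step 1: the position of a word.} Let $\tau_w$ be the least number of the form $2^iK/s$, $i\ge0$, that is at least $\min\{t_w,1-t_w\}$. It is less than $1$ and takes $O(\log n)$ values. For each value $\tau$, put $\rho=\sqrt{K\tau/s}$, so that $K/s\le\rho\le\tau$.

Fix $w$ with $\tau_w=\tau$ and condition on the first two rows being $w$. Let $R$ be the number of other rows smaller than $w$. Two balls have been removed from each urn, so $ER=(s-2)t'$ with
\[
|t'-t_w|\le6B/n\le B/s\le\tau/6 .
\]
Hence $|ER-st_w|\le s\rho$ and $\min\{t',1-t'\}\le2\tau$. Moreover $\min\{t',1-t'\}\ge\tau/3$ unless $s\tau=K$. By Lemma \ref{L:rank}, or trivially if $s\tau=K$, the conditional probability that $j-M\le R<j$ is $\lesssim1/(s\rho)$. If $|j-st_w|>3s\rho$, the same lemma bounds it by $2e^{-K/5}\le n^{-10}$.

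Let $\nu_\tau=\sum_{w:\tau_w=\tau}y_w^2\delta_{t_w}$. Summing over $w$ and over pairs of rows gives
\[
\eta_j\lesssim n^{-8}+\sum_\tau\frac s\rho\,\nu_\tau\big([j/s-3\rho,\,j/s+3\rho]\big).
\]
Let $I$ run over the intervals $[i\rho,(i+1)\rho)$. Each meets $O(s\rho)$ of the intervals in this display. It therefore suffices to prove that, for each $\tau$,
\begin{equation}\label{energy}
\frac{s^3}\rho\sum_I\nu_\tau(I)^2\lesssim\frac sm .
\end{equation}

\emph{Step 2: words of weight about $\rho$.} Let $\mathcal U$ be the set of words $u$ such that $y_u\le\rho<y_{u^-}$ and $J_u$ meets $[0,\tau]\cup[1-\tau,1]$. Since $y_w\le\rho<1$, each word charged by $\nu_\tau$ has exactly one prefix in $\mathcal U$. For $u\in\mathcal U$,
\[
\nu_\tau(J_u)\lesssim y_u^2\,\Pi_2(l(u),B)\le\rho\,y_u\,\Pi_2(l(u),B).
\]
The intervals $J_u$ that meet a given $I$ have total length at most $3\rho$, and each $J_u$ meets at most two intervals $I$. By the Cauchy--Schwarz inequality, the left side of (\ref{energy}) is
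\begin{equation}\label{energy2}
\lesssim s^3\rho^2\sum_{u\in\mathcal U}y_u\,\Pi_2(l(u),B)^2 .
\end{equation}

\emph{Step 3: words of weight about $\tau$.} Let $\mathcal V$ be the set of words $v$ such that $y_v\le\tau<y_{v^-}$ and $J_v$ meets $[0,\tau]\cup[1-\tau,1]$. Each $u\in\mathcal U$ has exactly one prefix in $\mathcal V$, and $\sum_{v\in\mathcal V}y_v\le4\tau$.

Fix levels $c\le l$ and choose $p$ with $V(c,l,p)\le1$. If $v\in\mathcal V$ has level $c$, the words $u\in\mathcal U$ of level $l$ that extend $v$ satisfy
\[
\sum_uy_u\lesssim(\tau/\rho)^{p-1}\,y_v\,\Pi_p(c,l).
\]
This is clear if $l=c$. If $l>c$, sum first over the last letter of $u$ and use $y_{u^-}\le\rho^{1-p}y_{u^-}^p$. This gives the bound $2\rho^{1-p}y_v^p\,\Pi_p(c,l-1)$, which suffices because $y_v\le\tau$ and $\Pi_p(l-1,l)\gtrsim1$.

The pair $(c,l)$ therefore contributes to (\ref{energy2}) an amount
\[
\lesssim s^3\rho^2(\tau/\rho)^{p-1}\tau\,\Pi_p(c,l)\Pi_2(l,B)^2\lesssim(s\tau)^{(3+p)/2}\,\Pi_p(c,l)\Pi_2(l,B)^2 .
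\]
If $\mathcal V$ contains a word $v$ of level $c$, then $\tau<y_{v^-}\lesssim m_c/m$. So the contribution is $\lesssim(s/m)^{(3+p)/2}V(c,l,p)\lesssim s/m$. There are at most $B^2$ pairs $(c,l)$, and (\ref{energy}) follows.
\end{proof}

We now explore the cells from left to right. Sort the rows by their first $b-1$ letters, breaking ties by row number, and let $\xi^b$ be column $b$ read in this order. Then $\xi^1,\dots,\xi^{B+1}$ are independent uniform arrangements. The cells of level $b$ inside a cell $I$ of level $b-1$ are obtained by sorting the restriction of $\xi^b$ to $I$. Let $G$ and $G^+\subset G$ be the sets defining the cells of levels $B$ and $B+1$.

Let $\Omega$ be the event that (\ref{sizes}) holds and that, for each $b\le B$, every initial or final segment of $\xi^b$ of length at least $n/3$ has letter frequencies within $n^{-1/3}$ of $x^b$ in $\ell^2$. As the length of the segment decreases, its frequency vector is a martingale. Its mean square distance from $x^b$ stays below $3/n$. By Doob's inequality, $P(\Omega)\to1$.

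\begin{lemma}\label{L:moment}
There is $v\ge1$ with $v\lesssim1$ such that, if $(G',\Omega')$ is an independent copy of $(G,\Omega)$ and $0\le3\beta v<1$, then
\[
E\big[\mathbf 1_{\Omega\cap\Omega'}(1+\beta)^{|G\cap G'|}\big]\le(1-3\beta v)^{-1}.
\]
\end{lemma}

\begin{proof}
For $1\le i\le n/2$, let $e_b(i)$ be the right end of the cell of level $b$ containing $i$, with $e_0(i)=n$. Let $\mathcal F_i$ be generated by the first $e_{b-1}(i)$ letters of $\xi^b$, for $1\le b\le B$. This is a filtration, and $\mathcal F_i$ determines whether $i\in G$.

The number $e_{b-1}(i)$ is determined by the letters revealed in columns before $b$. Hence, given $\mathcal F_i$, the unrevealed parts of the columns are independent uniform arrangements of the remaining letters. Cells of level $1$ have at most $n\|x^1\|_\infty\le n/6$ elements. So $e_1(i)\le2n/3$, and at least $n/3$ letters remain in each column $b\ge2$.

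Let $\Omega_i\in\mathcal F_i$ be the event that, for each $b\le B$, the cell of level $b$ containing $i$ has at most $M_b$ elements and, if $b\ge2$, the remaining letters of $\xi^b$ have frequencies close to $z^b$. Then $\Omega\subset\Omega_i$. Let $g_j$ be the indicator of $\{j\in G\}\cap\Omega_1\cap\dots\cap\Omega_j$. We claim that, for some $v\lesssim1$ and all $i$,
\begin{equation}\label{future}
\sum_{i\le j\le n/2}E(g_j\mid\mathcal F_i)^2\le v .
\end{equation}

The sum vanishes outside $\Omega_i$. On $\Omega_i$, split $[i,n]$ into $[i,e_B(i)]$ and the intervals $(e_b(i),e_{b-1}(i)]$, $1\le b\le B$. The first interval, and those with $m_b\le1$, have length $\lesssim1$. Each of the others has length $\lesssim m_b$ and is a union of cells of level $b$ that are determined by $\mathcal F_i$.

In such a cell, no letter of $\xi^{b+1},\dots,\xi^B$ has been revealed. Permuting a sample according to earlier columns does not change its law. So the subdivision of the cell has the conditional law described in Lemma \ref{L:cell}, with the remaining letters as urns. A cell of size $s$ thus contributes $\lesssim s/m_b$. Summing over the cells and over $b$ proves (\ref{future}).

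Let $Z_j=g_jg_j'$, where $g_j'$ refers to the independent copy. By (\ref{future}) and the Cauchy--Schwarz inequality, $E(\sum_{j\ge i}Z_j\mid\mathcal F_i\otimes\mathcal F_i')\le v$. Successive conditioning gives $\sum_{j_1<\dots<j_r}E(Z_{j_1}\cdots Z_{j_r})\le v^r$, and hence
\[
E\prod_{j\le n/2}(1+3\beta Z_j)\le(1-3\beta v)^{-1}.
\]
Write $|G\cap G'|=Y_1+Y_2$, where $Y_1$ counts the elements $j\le n/2$. On $\Omega\cap\Omega'$ the product above equals $(1+3\beta)^{Y_1}$. Reversing the deck, the alphabets and the $\xi^b$ gives the same bound for $Y_2$. To conclude, use
\[
(1+\beta)^{Y_1+Y_2}\le\tfrac12(1+3\beta)^{Y_1}+\tfrac12(1+3\beta)^{Y_2}.\qedhere
\]
\end{proof}

It remains to use the last column. We claim that on $\Omega$, for every $T\subset G$,
\begin{equation}\label{thin}
P(T\subset G^+\mid\xi^1,\dots,\xi^B)\le\kappa^{|T|},\qquad \kappa=M^2(2q)^{1/4}.
\end{equation}
Indeed, if $T\subset G^+$, each cell $I$ of level $B$ contains $|T\cap I|$ positions at which $\xi^{B+1}$ repeats the letter of an earlier position of $I$. These positions, with one earlier partner for each, can be chosen in at most $M^{2|T|}$ ways. Given a choice, keep the first $\lceil|T|/4\rceil$ positions, and reveal them and their partners from left to right. Before each draw at most $n/2$ letters have been revealed, so each required coincidence has conditional probability at most $2q$. This proves (\ref{thin}).

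Expand $M^{|G^+\cap G'^+|}=\sum_{T\subset G^+\cap G'^+}(M-1)^{|T|}$ and apply (\ref{thin}) to both copies. With $\beta=M\kappa^2$, we get
\[
E\big[\mathbf 1_{\Omega\cap\Omega'}M^{|G^+\cap G'^+|}\big]\le E\big[\mathbf 1_{\Omega\cap\Omega'}(1+\beta)^{|G\cap G'|}\big].
\]
Since $\beta v\lesssim e^{-C_1\Delta/2}$, we can choose $C_1$ so that $\beta v\le e^{-\Delta}$. By Lemma \ref{L:moment}, the right side is then at most $1+o(1)$. Lemma \ref{L:second}, applied to $G^+$, completes the proof. \hfill$\Box$

\section{Proof of Proposition \ref{P:key}(2)}

We first define $\mathcal E_n$. Put $\zeta=e^{-8\Delta}$. Given an array with $l\le\log n$ columns, call a letter \emph{large} if its frequency in its column is at least $\zeta$. Let $\mathcal U_l$ be the set of words $u$ of length $l$ whose letters are all large and for which $x_u\le n^{-1/2}<x_{u^-}$. Set
\[
\mathcal C_l=\big\{1\le j<n:\ |j-nt_u|\le2\sqrt n\log n\text{ for some }u\in\mathcal U_l\big\}.
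\]
This set is determined by $l$ and by the endpoints of the large packs, of which there are at most $1/\zeta$ in each column. So, as the compositions and $l$ vary, at most $\exp(e^{11\Delta})$ sets $\mathcal C$ arise. For each non-empty one, put
\[
Z_{\mathcal C}(\pi)=\#\{j\in\mathcal C:\pi(j)<\pi(j+1)\}-|\mathcal C|/2 .
\]
Let $\mathcal E_n$ be the union of $\mathcal R_n$ and of all the sets $\{Z_{\mathcal C}\ge e^{6\Delta}|\mathcal C|^{1/2}\}$.

Under $U_n$, the ascents at even $j$ are independent fair coins, and so are those at odd $j$. By Hoeffding's inequality, each set $\{Z_{\mathcal C}\ge e^{6\Delta}|\mathcal C|^{1/2}\}$ has measure at most $2\exp(-e^{12\Delta}/2)$. Hence $U_n(\mathcal E_n)\to0$.

If $S(k)\le\log n-3\Delta$, Lemma \ref{L:crude} gives $Q(\mathcal E_n)\to1$. So assume that $S(k)>\log n-3\Delta$ and that (\ref{lowhyp}) holds. Split all $k$ shuffles into blocks. Then $m_B\lesssim1$ and $M\lesssim1$.

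\smallskip
\emph{Step 1: choice of the level.} The letters of column $b$ that are not large contribute at most $\zeta^2\le2e^{-4\Delta}\|x^b\|_\theta^\theta$ to $\|x^b\|_\theta^\theta$. Form a random word of length $B$ with independent large letters, choosing letter $i$ in column $b$ with probability proportional to $(x^b_i)^\theta$. Its weight is at most $2m_B/n<n^{-1/2}$, so it has a prefix in $\bigcup_l\mathcal U_l$. Hence there is $l\le B$ with
\[
\sum_{u\in\mathcal U_l}x_u^\theta\gtrsim\Pi_\theta(0,l).
\]
Fix this $l$, and write $N=|\mathcal U_l|$ and $\mathcal C=\mathcal C_l$. Every $u\in\mathcal U_l$ has $\zeta n^{-1/2}\le x_u\le n^{-1/2}$. Therefore $1\le N\lesssim\sqrt n$ and
\[
n^{\theta/2}\Pi_\theta(0,l)\lesssim N\lesssim n^{p/2}\Pi_p(0,l)\qquad(2\le p\le5).
\]
Setting $W=n^{3/2}N\,\Pi_2(l,B)^2$, we obtain
\[
V(0,l,\theta)\lesssim W\lesssim\min_pV(0,l,p).
\]
If $C_0$ is large, this and (\ref{lowhyp}) rule out $\min_pV(0,l,p)<1$. So (\ref{lowhyp}) gives $W\gtrsim e^{C_0\Delta}$.

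\smallskip
\emph{Step 2: $G$ has many points in $\mathcal C$.} Let $Y$ be the number of pairs of equal rows that begin with a word of $\mathcal U_l$. Two given rows both carry a letter of frequency $x$ with probability $x(nx-1)/(n-1)$. It follows that
\[
EY\gtrsim nN\,\Pi_2(l,B)=\big(WN\sqrt n\big)^{1/2}.
\]
For two disjoint pairs of rows, the probability that both are counted is at most $1+O(B/n)$ times the product of the probabilities. Pairs sharing one row contribute to $E(Y^2)$ at most a constant times $n\max_wx_w\cdot EY\lesssim EY$. Since $EY\gtrsim n^{1/4}$, we get $\Var Y=o((EY)^2)$. Thus $Y\ge EY/2$ with probability $1-o(1)$.

By Lemma \ref{L:rank}, with probability $1-o(1)$, for every $u\in\mathcal U_l$ the rows beginning with $u$ have sorted positions within $2\sqrt n\log n$ of $nt_u$. On (\ref{sizes}), a cell of size $r$ contains $r-1$ points of $G$ and at most $M(r-1)$ pairs. So, with probability $1-o(1)$,
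\begin{equation}\label{many}
|G\cap\mathcal C|\ge Y/M\gtrsim e^{C_0\Delta/2}\big(N\sqrt n\big)^{1/2}.
\end{equation}

\emph{Step 3: counting ascents.} Fix $G$ satisfying (\ref{sizes}) and (\ref{many}). A sample from $Q_G$ is obtained by sorting independent uniform variables within each cell and taking ranks. Each $j\in G$ is an ascent. Between adjacent cells of sizes $r$ and $r'$, an ascent has probability
\[
\binom{r+r'}r^{-1}\ge\frac12-\phi(r)-\phi(r'),\qquad \phi(r)=\frac12-\frac1{r+1}.
\]
To check the inequality, assume $r\le r'$. It is an equality for $r=1$, it reduces to $(r'-1)(r'-2)\ge0$ for $r=2$, and its right side is non-positive for $r\ge3$.

Accordingly, credit a cell of size $r$ with $\frac12$ at each of its $r-1$ inner positions, and with $-\phi(r)$ at each of its two boundary positions. The mean of $Z_{\mathcal C}$ is at least the total credit in $\mathcal C$. A cell whose positions all lie in $\mathcal C$ contributes at least $\frac{r-1}2-\frac{r-1}{r+1}\ge\frac{r-1}6$. As $\mathcal C$ is a union of at most $N$ intervals, at most $2N$ other cells contribute, each at least $-1$. Thus
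\[
Q_G(Z_{\mathcal C})\ge\tfrac16\big(|G\cap\mathcal C|-2NM\big)-2N .
\]
Both $NM$ and $|\mathcal C|^{1/2}$ are $\lesssim(N\sqrt n)^{1/2}$. By (\ref{many}), this mean is at least $2e^{6\Delta}|\mathcal C|^{1/2}$ if $C_0$ is large.

Under $Q_G$, each ascent indicator is independent of all but at most two others, so $Z_{\mathcal C}$ has variance at most $|\mathcal C|$. Chebyshev's inequality gives $Q_G(\mathcal E_n)\ge1-e^{-12\Delta}$. Averaging over $G$ completes the proof. \hfill$\Box$

\section{Proofs of Theorems \ref{T:main} and \ref{T:profile}}

Here $a^1,a^2,\dots$ are independent with law $\mu_n$, so that $Q_{\mu_n}^k=E(Q)$. Write $L=\log n$, $\alpha_n=(3+\theta_n)/2$ and $\overline F=EF$. By the choice of $\theta_n$,
\begin{equation}\label{mean}
\overline F(i,j,\theta_n)=\alpha_n(L-ih_n)-2(k-i)\psi_n(2).
\end{equation}
This does not depend on $j$ and is affine in $i$.

\medskip
\noindent{\bf Proof of Theorem \ref{T:main}.} Assume (\ref{crit}). Since $h_n^2\le E(H_n^2)$, we have $h_n=o(L)$ and $D_n:=h_nb_n=o(L)$. Hence $t_n\to\infty$ and $b_n=o(t_n)$.

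Fix $A\ge1$, and put $\Delta=3AD_n$ and $\gamma=3A(C_0+4)$. By Kolmogorov's inequality, with probability at least $1-4/A^2$, the three walks $S(i)$, $S_2(0,i)$ and $S_{\theta_n}(0,i)$ stay within $AD_n$ of their means up to time $2t_n$. Consider this event, with $n$ large and $|k-t_n|\le\gamma b_n+1$. Then (\ref{standing}) holds, and $|F-\overline F|\le4\Delta$ at $p=\theta_n$.

Let $k=\lceil t_n+\gamma b_n\rceil$. Then (\ref{mean}) is at most $-2\gamma D_n$ at $i=0$ and at $i=k$, and hence for all $i$. So Proposition \ref{P:key}(1) applies, and $\limsup d_n(k)\le4/A^2$.

Let $k=\lfloor t_n-\gamma b_n\rfloor$. If $t_n=L/h_n$, then $S(k)\le L-3\Delta$. Otherwise $F(0,j,\theta_n)\ge2\gamma D_n-4\Delta\ge C_0\Delta$ for all $j$. In both cases Proposition \ref{P:key}(2) applies, and $\liminf d_n(k)\ge1-4/A^2$. Letting $A\to\infty$ proves the $(t_n,b_n)$ cutoff.

Conversely, suppose there is a cutoff with critical time $s_n\to\infty$. If $k\le L/(4h_n)$, then $P(S(k)\le L/2)\ge1/2$ by Markov's inequality, so $d_n(k)\ge1/2-o(1)$ by Lemma \ref{L:crude}. Since $d_n(\lceil2s_n\rceil)\to0$, it follows that $s_n\ge L/(9h_n)$ for large $n$.

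If (\ref{crit}) fails, there is $\delta>0$ such that $E(H_n^2)\ge2\delta h_nL$ along a subsequence. As $E(H_n^2)\le\delta h_nL+L^2P(H_n>\delta L)$, this gives
\[
P(H_n>\delta L)\ge\frac{\delta h_n}L\ge\frac\delta{9s_n}.
\]
Let $k=\lfloor s_n/2\rfloor$. The number of $r\le k$ with $H(a^r)>\delta L$ dominates a binomial variable that converges in law to a Poisson variable of mean $\delta/18$. So, with probability bounded away from $0$, it is at least $3/\delta$. In that case $S(k)\ge3L$, and $\|Q-U_n\|_{\TV}\le1/n$ by Lemma \ref{L:crude}. Thus $d_n(k)$ stays away from $1$ along the subsequence, a contradiction. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T:profile}.} Let $k=\lfloor t_n+\gamma\sqrt L\rfloor$. On decreasing sequences with sum at most $1$ we have $y_i\le1/i$, so $\sum y_i^p$ is continuous in $(y,p)$ for $p\ge2$. With (\ref{compare}) and uniform integrability, it follows that $h_n\to h$, that $\psi_n\to\psi$ uniformly on $[2,5]$, and that $\theta_n\to\theta$. The variances also converge, and the Lindeberg condition holds. Moreover there is $\Delta$ with $\log L\le\Delta=o(\sqrt L)$ such that (\ref{standing}) holds with probability $1-o(1)$.

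We shall find a random variable $X$ with the following property. For each $\eta>0$, outside an event of probability $o(1)$, Proposition \ref{P:key}(1) applies on $\{X<-\eta\sqrt L\}$ and Proposition \ref{P:key}(2) applies on $\{X>\eta\sqrt L\}$. If $X/\sqrt L$ has a non-degenerate normal limit, this gives $d_n(k)=P(X>0)+o(1)$.

For each $p$, Kolmogorov's inequality yields two facts. First, $\max_{i,j}|F-\overline F|$ is of order at most $\sqrt L$ in probability. Second, on a given rectangle of pairs $(i,j)$ with sides at most $2\delta L$, the oscillation of $F-\overline F$ exceeds $\eta\sqrt L/2$ with probability $O(\delta/\eta^2)$. Below we let $n\to\infty$ and then $\delta\to0$. The slope of (\ref{mean}) in $i$ converges to $2h\psi(2)(T_1-T_2)$.

Suppose $T_1>T_2$, and take $X=F(k,k,\theta_n)=\alpha_n(L-S(k))$. The slope is positive and $EX=O(\sqrt L)$. By the first fact, $F(i,j,\theta_n)\le-\epsilon L$ for all $i\le k-\delta L$, with probability $1-o(1)$, where $\epsilon>0$ depends on $\delta$. By the second, $F(i,j,\theta_n)\le X+\eta\sqrt L/2$ for the other $i$, except with probability $O(\delta/\eta^2)$. If $X>\eta\sqrt L$, then $S(k)\le L-3\Delta$. So $X$ has the required property. Finally, $X/(\alpha_n\sqrt L)$ is asymptotically normal with mean $-h\gamma$ and variance $h^{-1}\Var H(y)=h^2\varsigma^2$.

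Suppose $T_1<T_2$, and take $X=F(0,j_0,\theta_n)$ with $j_0=\lfloor\lambda L\rfloor<k$. Now the slope is negative, and $\overline F(0,j,\theta_n)=-2\psi_n(2)\gamma\sqrt L+O(1)$ for all $j$. For fixed small $r$,
\begin{align*}
\overline F(i,j,\theta_n+r)-\overline F(i,j,\theta_n)&=\frac{rL}2-j\big(\psi(\theta+r)-\psi(\theta)\big)+O(i)+o(L)\\
&=r\psi'(\theta)(j_0-j)+o(r)L+O(i)+o(L).
\end{align*}
Given $\delta$, take $|r|$ small and give $r$ the sign of $j-j_0$. We obtain $\epsilon>0$ and $\delta'\in(0,\delta)$ such that this difference is at most $-2\epsilon L$ whenever $|j-j_0|>\delta L$ and $i\le\delta'L$. By the first fact, with probability $1-o(1)$:
\begin{itemize}
\item $F_*(0,j)\le F(0,j,\theta_n)-\epsilon L$ whenever $|j-j_0|>\delta L$;
\item $F_*(i,j)\le-C_0\Delta$ outside the rectangle $\{i\le\delta'L,\ |j-j_0|\le\delta L\}$, where for $i>\delta'L$ we use the negative slope.
\end{itemize}
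By the second fact, except with probability $O(\delta/\eta^2)$, on this rectangle we have
\[
F(i,j,\theta_n)\le X+\eta\sqrt L/2,\qquad F(0,j,\theta_n)\ge X-\eta\sqrt L/2 .
\]
So $X$ again has the required property. Finally,
\[
X=\alpha_nL-S_{\theta_n}(0,j_0)-2S_2(j_0,k),
\]
and the two sums are independent. Hence $X/\sqrt L$ is asymptotically normal with mean $-2\psi(2)\gamma$ and variance $4\psi(2)^2\varsigma^2$. \hfill$\Box$

\section{Proofs of Theorems \ref{T:multi} and \ref{T:cts}, and of Example \ref{E:loglog}}\label{S:last}

\noindent{\bf Proof of Theorem \ref{T:multi}.} At most $e^{Y_n}$ packs are non-empty. By (\ref{compare}) and H\"older's inequality,
\[
(p-1)H_n\le\psi(A_n,p)\le(p-1)Y_n .
\]
Condition on $X_n=m\ge2$. By binomial tail bounds, with probability tending to $1$ uniformly in $m$, the largest pack has size $(1+o(1))n/m$ if $m\le\sqrt n$, and at most $(1+n/m)\log n$ if $m>\sqrt n$. Thus $H_n/Y_n\le1$ tends to $1$ in conditional probability, uniformly in $m$. Consequently
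\[
EH_n\sim EY_n,\qquad E(H_n^2)\sim E(Y_n^2),\qquad \psi_n(p)\sim(p-1)EY_n,
\]
the last relation being uniform in $p\in[2,4]$. Hence $\theta_n\to3$, and (1) follows from Theorem \ref{T:main}.

For (2), fix $k$. Then $S(k)$ is bounded by a sum of $k$ copies of $\log X$, so $d_n(k)\to1$ by Lemma \ref{L:crude}. Any critical time therefore tends to infinity. Since $\ell(x)=\int_0^xP(\log X>u)\,du$, integration by parts gives
\[
\frac{E(\min\{\log X,x\}^2)}{x\,\ell(x)}=2\int_0^1\Big(1-\frac{\ell(ux)}{\ell(x)}\Big)du .
\]
As $\ell$ is non-decreasing and concave, this tends to $0$ along $x=\log n$ if and only if $\ell$ is slowly varying. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T:cts}.} Let $\mu_n'$ use $\mu_n$ with probability $1/n$ and the trivial cut $(n)$ otherwise. Primes will refer to $\mu_n'$. The binomial$(k,1/n)$ and Poisson$(k/n)$ laws are within $1/n$ in total variation, for every $k$ \cite{BH}. So the continuous time distance at time $t$ differs from $d_n'(\lfloor nt\rfloor)$ by at most $2/n$.

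Condition (\ref{crit}) is the same for $\mu_n'$ as for $\mu_n$. Moreover $t_n'=nt_n$ and $b_n'\le1+5nb_n^*$, while $b_n^*\ge1$. If (\ref{crit}) holds, then $b_n^*=o(t_n)$, and Theorem \ref{T:main} for $\mu_n'$ gives the $(t_n,b_n^*)$ cutoff.

Conversely, the continuous time distance is at least $e^{-t}-1/n!$. So any critical time $s_n$ tends to infinity. The $\mu_n'$-shuffles then have a cutoff at time $ns_n$, and (\ref{crit}) holds by Theorem \ref{T:main}. \hfill$\Box$

\medskip
\noindent{\bf Proof of the claim in Example \ref{E:loglog}.} Only one word can occur twice in the array, namely the word $w$ made of the middle letters. Its expected count is at most $\sqrt{\log n}$. By (\ref{count}), its cell has at most $M=\lceil2\sqrt{\log n}\rceil$ elements with probability $1-o(1)$.

This cell starts at position $r+R+1$, where $R$ counts the rows smaller than $w$ among the $n-2r\le n/2$ rows that begin with the middle letter. Lemma \ref{L:rank} applies to columns $2,\dots,k$ of these rows, with $t\to1/2$. It gives $\max_iP(R=i)=O(n^{-1/2})$. Hence the expectation in Lemma \ref{L:second} is at most $1+O(M^{M+1}n^{-1/2})=1+o(1)$, and $d_n(k)\to0$. \hfill$\Box$

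\end{document}
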